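# Optimal leaf roots of Ptolemaic, bull-free chordal and proper interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ceban and Rosenke compute optimal leaf roots of chordal graphs that exclude two of the graphs bull, dart and gem. We settle the three cases in which only one is excluded. The problem is solvable in near-linear time on gem-free chordal (Ptolemaic) graphs and in polynomial time on bull-free chordal graphs. It is NP-hard on dart-free chordal graphs, and even on proper interval graphs.

## 1. Introduction

A *$k$-leaf root* of a graph $G$ is a tree with leaf set $V(G)$ in which two leaves have distance at most $k$ exactly when they are adjacent in $G$ [9]. If one exists, $G$ is a *$k$-leaf power*. The least such $k\ge2$ is the *leaf rank* $\kappa$. Optimal Leaf Root (OLR) asks for a $\kappa$-leaf root, with long paths compressed to weighted edges.

**Previous results.** For fixed $k$, $k$-leaf powers can be recognized in polynomial time (Lafond [7]). With $k$ in the input, recognition is NP-complete (Dupré la Tour, Lafond and Ndiaye [4]). Ptolemaic graphs are leaf powers with $\kappa=O(n)$ (Brandstädt and Hundt [2]).

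Le and Rosenke [8] solved OLR in linear time on chordal cographs. The strongest positive result I know is due to Ceban and Rosenke [3]: linear time on (bull, gem)-free, (bull, dart)-free and (dart, gem)-free chordal graphs. They ask about the three classes that exclude just one of these graphs, and about interval and proper interval graphs. The proper interval question also appears in [4]. They further note that it is unknown whether bull-free chordal graphs are leaf powers at all. We answer these questions.

**Theorem 1.** Let $G$ have $n$ vertices and $m$ edges, and let $k$ be part of the input.

- **(A)** If $G$ is gem-free and chordal, one can decide in $O(n+m)$ time whether $G$ is a $k$-leaf power, and compute an optimal leaf root in $O((n+m)\log\kappa)$ time.
- **(B)** If $G$ is bull-free and chordal, then $G$ is a leaf power with $\kappa\le2n$. Both problems in (A) are solvable in polynomial time.
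- **(C)** On proper interval graphs, it is NP-complete to decide whether $\kappa\le k$, and also whether $G$ is a $k$-leaf power, even for unary $k$.

Proper interval graphs are chordal and dart-free, so we obtain a dichotomy.

**Corollary.** Let $\mathcal F\subseteq\{\text{bull},\text{dart},\text{gem}\}$. OLR on $\mathcal F$-free chordal graphs is polynomial if $\mathcal F$ contains the bull or the gem, and NP-hard otherwise.

Each class of [3] is properly contained in the class of (A) or (B). Our OLR algorithms are not linear: (A) loses a factor $\log\kappa$, and the exponent in (B) is not optimized.

## 2. Models

A *$D$-model* of $G$ places each vertex on a node of a tree with unit edges, so that distinct $u,v$ are adjacent exactly when $d(u,v)\le D$. Vertices may share a node. Adding or deleting pendant edges shows that $G$ is a $k$-leaf power if and only if it has a $(k-2)$-model.

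The *gap* of $u,v$ is $g(u,v)=d(u,v)-D$. Moving every vertex to its own new pendant node gives a $(D+2)$-model with the same gaps. For a given $D$, components can be treated separately, and true twins can share a node.

We regard trees as metric spaces, including the interior points of edges, and add new paths or rays freely. We use the four-point inequality
$$d(u,v)+d(x,y)\le\max\{d(u,x)+d(v,y),\ d(u,y)+d(v,x)\}.$$
The *centre* $c$ of a node set $X$ of diameter $\Delta$ is the midpoint of a diametral path. For every point $q$,
$$\max_{v\in X}d(q,v)=\Delta/2+d(q,c).\tag{1}$$
If $\Delta$ is even, $c$ is the only *central node*. Otherwise the central nodes are the ends of the edge containing $c$.

A *spine* is a two-way infinite path whose nodes have consecutive coordinates in $D/2+\mathbb Z$. If $v$ is joined to the spine node $q_v$ by a leg of length $t_v$, its *coordinates* are the integers
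$$l_v=q_v-D/2+t_v,\qquad r_v=q_v+D/2-t_v.$$
Every integer pair with $l+r\equiv D\pmod 2$ and $r-l\le D$ can occur, including pairs with $l>r$. We have
$$g(u,v)\le\max(l_u-r_v,\ l_v-r_u),\tag{2}$$
with equality if the legs share no edge. In particular, equality holds between different models glued along their spines. For a spine point $q$,
$$d(q,v)=D/2+\max(l_v-q,\ q-r_v).\tag{3}$$
Related interval and ball representations appear in [1, 10].

**Lemma 2.** Suppose a connected graph has a proper interval ordering in which only the first and last vertices are simplicial. In any model, take a spine through these two vertices, with the first on the left. Then adjacent vertices have intersecting intervals $[l_v,r_v]$, and $r_u<l_v$ for nonadjacent $u<v$.

*Proof.* Vertices are adjacent exactly when their balls of radius $D/2$ meet. If $u<v$ are nonadjacent, the vertices up to $u$ and those from $v$ onwards form connected sets with no edge between them. Their balls therefore cover two disjoint subtrees. Both subtrees meet the spine, in this order, so the path joining them lies on the spine.

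The ball of a common neighbour of $u$ and $v$ contains that path. Hence every ball meets the spine, in $[l_v,r_v]$. The Helly property, applied to two balls and the spine, gives the claim for adjacent vertices. ∎

## 3. Ptolemaic graphs: proof of (A)

Let $G$ be connected and Ptolemaic. Let $\mathcal C$ consist of the nonempty intersections of maximal cliques. Uehara and Uno [11] proved that the Hasse diagram of $\mathcal C$ is a tree and can be built in linear time.

Direct its arcs from smaller to larger sets, and call this direction *down*. For each vertex $v$ with $\{v\}\notin\mathcal C$, add $\{v\}$ with an arc to the least member containing $v$. Call the resulting oriented tree $\mathcal T$, and call its elements *cliques*. It has the following properties.

- The sources are the singletons.
- Every other clique is partitioned by its in-neighbours, of which there are at least two. It has either no out-arc or at least two.
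- Two vertices are adjacent exactly when they have a common descendant.

Each edge of $G$ is split by exactly one of these partitions, and a partition of $X$ into $p$ parts splits at least $(p-1)|X|/2$ edges. The tails of the arcs into a non-source $Y$ have total size $|Y|$. Hence
$$\sum_X|X|\deg X=O(n+m).\tag{4}$$

### 3.1 Unfolding a model

A *scheme* gives each clique an integer height $0\le h_X\le D$, equal to $D$ at sources. It also gives each arc a *port*, 1 or 2, at each of its ends.

Put $\tau_X=(D-h_X)\bmod2$. For arcs $e,e'$ at $X$, let $\varepsilon(e,e')=\tau_X$ if they have the same port at $X$, and $0$ otherwise. For a path $P$ in $\mathcal T$, let $\varepsilon(P)$ be the sum over its pairs of consecutive arcs.

A *W-path* joins two sources and goes down, up, down and up. The scheme is *valid* if every W-path $P$, with peak $X$ and valleys $Y,Y'$, satisfies
$$h_X\ge h_Y+h_{Y'}+1+\varepsilon(P).\tag{5}$$

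**Lemma 3.** $G$ has a $D$-model if and only if it has a valid scheme.

*Proof.* Call a scheme *strict* if $h_X>h_Y$ for each arc $X\to Y$ whose tail is not a source. Valid schemes are strict, since such an arc lies on a W-path with peak $X$ and valley $Y$.

A strict scheme defines an *unfolded tree*. Represent $X$ by one node if $\tau_X=0$, and by an edge whose ends are its two ports if $\tau_X=1$. Represent $e:X\to Y$ by a path between its ports of length
$$\ell_e=(h_X-h_Y-\tau_X-\tau_Y)/2.$$
This is a nonnegative integer. Two vertices joined in $\mathcal T$ by $P$ then have gap
$$\sum_{\text{peaks }X}h_X-\sum_{\text{valleys }Y}h_Y-\varepsilon(P),\tag{6}$$
where the ends of $P$ do not count as peaks.

For adjacent vertices there is no peak, so (6) is at most $0$. For a W-path, positivity of (6) is exactly (5). For any other path, start at each peak, follow $P$ through the two neighbouring valleys and up as far as possible, and continue up to sources. These W-paths contain every valley and every consecutive pair of arcs of $P$. Summing their inequalities (5) makes (6) positive. Thus the unfolded tree is a model exactly when the scheme is valid.

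Now take any $D$-model. Put $h_X=D-\operatorname{diam}X$, and let $c_X$ be the centre of $X$. For $X\to Y$, (1) gives $d(c_X,c_Y)\le(h_X-h_Y)/2$.

These heights are strict. Indeed, if $h_X=h_Y$, then by (1) every vertex within distance $D$ of all of $X$ is within distance $D$ of all of $Y$. A non-source $X$ has another out-neighbour $Y'$, and there are no edges between $Y'\setminus X$ and $Y\setminus X$, a contradiction.

Use the central nodes as ports. For $e:X\to Y$, choose a closest pair of central nodes of $X$ and $Y$. Their distance is $0$ if $c_X=c_Y$, and is $d(c_X,c_Y)-(\tau_X+\tau_Y)/2$ otherwise. In both cases it is at most $\ell_e$. By the triangle inequality, distances between vertices in the unfolded tree are at least those in the given model. Hence (5) holds. ∎

### 3.2 Local constraints

**Lemma 4.** A scheme is valid if and only if its arcs can be given nonnegative integer labels $(\omega_e,\rho_e)$ such that, at each $X$, for distinct in-arcs $i,i'$ and distinct out-arcs $j,j'$:

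- (a) $h_X+\omega_{i'}+\varepsilon(i,i')\le\rho_i$;
- (b) $\omega_i+\varepsilon(i,j)\le\omega_j$;
- (c) $\rho_j+\rho_{j'}+1+\varepsilon(j,j')\le h_X$.

One may require $\omega_e<|X|$ for arcs leaving $X$.

*Proof.* Given a valid scheme, let $\omega_e$ be the maximum of $\varepsilon(P)$ over directed paths from a source that end with $e$. This satisfies (b). It also satisfies the bound, because cliques grow along directed paths. Take each $\rho_e$ minimal subject to (a). Then (c) is (5) for a W-path attaining these maxima.

Conversely, (b) gives $\varepsilon(P)\le\omega_e$ for all such directed paths. Let $Q$ be half of a W-path, leaving the peak by $j$ and having valley $Y$. We claim that $h_Y+\varepsilon(Q)\le\rho_j$. If $j$ ends at $Y$, this follows from (a). Otherwise $j$ ends at some $Z$ and is followed by an out-arc $j'$ of $Z$. Induction, (c) and (a) then give
$$h_Y+\varepsilon(Q)\le\rho_{j'}+1\le h_Z\le\rho_j.$$
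Now (c) at the peak gives (5). ∎

### 3.3 The algorithm

Root $\mathcal T$ at a source. The tail side of an arc bounds its $\omega$ from below and its $\rho$ from above. The head side does the reverse. We tabulate whichever side is away from the root:

- $U_e(\omega)$ is the largest $\rho$ allowed by the tail side;
- $L_e(\omega)$ is the least $\rho$ allowed by the head side.

Both tables are nondecreasing and may have infinite entries. For an arc leaving $X$, only $\omega<|X|$ is needed, and $U_e$ is constant from $|X|-1$ on.

We process $X$, whose arc towards the root is $e_0$, in $O(|X|\deg X)$ time. Write $h=h_X$ and $\tau=\tau_X$. Let $w\le|X|-2$ be the largest $\omega$ on an in-arc, and name the ports so that $w$ occurs at port 1. Put $\theta=\tau$ if $w$ also occurs on an in-arc at port 2, and $\theta=0$ otherwise.

Condition (b) says that out-arcs need $\omega\ge w+\tau$ at port 1 and $\omega\ge w+\theta$ at port 2. We try every triple $(\tau,\theta,w)$. Conditions (a) and (c) then interact only through $h$, which ranges over the integers in $[0,D]$ of the prescribed parity. Condition (a) prefers small $h$, and (c) prefers large $h$. At a source, $h=D$, $\tau=\theta=w=0$, and only (c) applies.

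**Out-arcs.** If moving $j\ne e_0$ from port 1 to port 2 lowers its required $\rho_j$, the move preserves (c). So take $\rho_j=L_j(w+\theta)$, and allow port 1 only if $L_j(w+\tau)=\rho_j$.

Condition (c) now says that all pair sums are at most $h-1$ and that, if $\tau=1$, pairs with sum exactly $h-1$ use different ports. Such pairs form a star or a complete graph, so this is checked in $O(\deg X)$ time. Constantly many checks suffice:

- If $e_0$ is an in-arc, the least feasible height $h(w)$ exceeds the sum of the two largest $\rho_j$ by 1, 2 or 3. With no out-arcs, it is 0 or 1. For fixed $\tau,\theta$, it is nondecreasing in $w$.
- If $e_0$ is an out-arc, take the largest $h$ allowed by (a), found below, and try both ports for $e_0$. The largest feasible $\rho_{e_0}$, if any, is $h-1-b$ or $h-2-b$, where $b$ is the largest other $\rho_j$. With no other out-arc, it is unbounded.

**In-arcs.** Let $w'\le w$ be the second largest $\omega$ on an in-arc.

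*Case 1: $w'\le w-\tau$.* Here $\theta=0$. Let $i$ carry $w$. Condition (a) forces $\rho_i\ge h+w'$, and $\rho\ge h+w$ on all other in-arcs. Conversely, (a) holds if $i$ has label $(w,h+w')$ at port 1 and all others have label $(w',h+w)$ at port 2. It therefore suffices to try these labellings for each $i$.

Let $V_i$ be the pointwise minimum of the tables of the in-arcs other than $i$ and $e_0$. All $V_i$ are obtained by storing the two smallest entries at each argument.

- If $e_0$ is an out-arc, maximize the bound $\min(U_i(w)-w',\,V_i(w')-w)$ on $h$. The optimum is at the first $w'$ with $V_i(w')+w'\ge U_i(w)+w$, at its predecessor, or at $w-\tau$.
- If $e_0=i$, use the least $w'$ with $V_i(w')\ge h(w)+w$.
- If $e_0$ is another in-arc, use $w'=\min(w-\tau,\,U_i(w)-h(w))$, and check that $V_i(w')\ge h(w)+w$.

Values of $w'$ outside $[0,w-\tau]$ are rejected. The thresholds in the first two items are monotone in $w$, so one sweep handles all $w$ in $O(|X|)$ time for each $i$.

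*Case 2: $\tau=1$ and $w'=w$.* Every in-arc needs $\rho\ge h+w$, and $h+w+1$ always suffices. Raising a smaller $\omega$ to $w-1$ is harmless. So all labels may be taken from
$$\{w-1,w\}\times\{h+w,h+w+1\}.$$
Condition (a) then says that an arc with $\rho=h+w$ shares its port with no other in-arc having $\omega=w$. Guess whether each port has zero, one or several arcs with $\omega=w$. A scan with constantly many states then decides feasibility.

If $e_0$ is an in-arc, try its four labels with $h=h(w)$. Otherwise $h\le\min_iU_i(w)-w$. Every smaller $h$ is feasible with $\theta=0$, by putting all in-arcs at port 1, so only the extreme value needs a scan.

Prefix maxima or suffix minima of the labels found give the table of $e_0$. By (4), we find a valid scheme, and hence a compressed model, in $O(n+m)$ time whenever one exists.

The property "$G$ has a $D$-model or a $(D-1)$-model" is monotone in $D$. Doubling and binary search therefore find $\kappa$ with $O(\log\kappa)$ tests. This proves (A). ∎

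## 4. Proper interval graphs: proof of (C)

Compressed roots certify membership in NP. We reduce from Vertex Cover: does a graph on $\{1,\dots,N\}$ have a vertex cover of size exactly $K$, where $1\le K\le N$?

### Tests

For $t\in\{-1,0,1\}^N$ and $x\in\{0,1\}^N$, round each $t_i$ up to an integer congruent to $x_i$ modulo 2, and let $\Phi(t,x)$ be the sum. This is nondecreasing in $t$ and congruent to $|x|$ modulo 2. The constraints $\Phi(t,x)\le K$ resemble those of Closest String [5]. We use the following *tests*.

| Test $t$ | $\Phi(t,x)$ |
|---|---|
| all entries $0$ | $\lvert x\rvert$ |
| $K$ entries $1$, the others $-1$ | $2K-\lvert x\rvert$ |
| for each edge $ij$: $t_i=1$, $t_j=-1$, the others $0$ | $\lvert x\rvert+2-2x_i-2x_j$ |

Thus $\Phi(t,x)\le K$ for all tests exactly when $x$ is a vertex cover of size $K$.

### The graph

For each test $t$, write the five rows
$$-\mathbf1,\quad\min(t,\mathbf0),\quad t,\quad\min(t,\mathbf0),\quad-\mathbf1.$$
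Append one last row $-\mathbf1$, and let $R$ be the number of rows. Any two consecutive rows lie coordinatewise below a common test. Down each column, entries change by at most one, and a decrease is never immediately followed by an increase.

Read the entries row by row as $a_1,\dots,a_{RN}$. Put
$$W=4NR+2,\qquad D=NW+K,\qquad w_s=W+a_s.$$
*Block* $s$ consists of the *cells* $(s,1),\dots,(s,w_s)$. Order all cells lexicographically.

For $s\le(R-1)N$, put $\Delta_s=a_{s+N}-a_s$. Let $q_s$ be $W/2$ plus the number of $s'\le s$ in the column of $s$ with $\Delta_{s'}=1$. Then $q_s\le W-2$. Let $G$ be the intersection graph of the following intervals of cells:

- *early* intervals from $(s,p)$ to $(s+N,p)$, for $1\le p\le q_s$;
- *late* intervals from $(s,p)$ to $(s+N,p+\Delta_s)$, for $p\le w_s$ with $\max(p,p+\Delta_s)>q_s$.

List them by $s$, then early before late, then by $p$. Both ends are nondecreasing in this list, so it is a proper interval ordering. Consecutive intervals meet.

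Every cell outside the last row is a left end, and every cell outside the first row is a right end. Each interval except the first and last contains two cells $j<j'$ in rows $2,\dots,R-1$. It therefore has two nonadjacent neighbours, one ending at $j$ and one starting at $j'$. So Lemma 2 applies to $G$.

### A cover gives a $D$-model

Let $x$ be a cover of size $K$. For $s$ in column $i$, choose $e_s\in\{0,1\}$ with $w_s+e_s\equiv x_i\pmod 2$. Put $Z_s=\sum_{s'<s}(w_{s'}+e_{s'})$. Give an interval end at $(s,p)$ the coordinate $Z_s+p$ if the interval is early, and $Z_s+p+e_s$ if it is late.

An interval starting in block $s$ now has length $Z_{s+N}-Z_s$ or $Z_{s+N+1}-Z_{s+1}$. This is a sum over $N$ consecutive blocks, so it is congruent to $D$ modulo 2. It is also at most $NW+\Phi(t,x)\le D$ for some test $t$. Hence these coordinates can be realized on separate legs of a spine.

By (2), it remains to check that no intersection has changed. A change could only occur inside one block $s$, in one of two ways.

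1. A late left end shares its cell with an early right end. But early right ends have $p\le q_{s-N}$, and late left ends have $p\ge q_{s-N}+1$.
2. A late right end lies in the cell just before an early left end. But early left ends have $p\le q_s$, and late right ends have $p\ge q_s$. The last bound uses the fact that $\Delta_s=1$ implies $\Delta_{s-N}\ge0$.

So we have a $D$-model.

### A $D'$-model with $D'\le D$ gives a cover

Lemma 2 gives integer intervals of length at most $D$, with all lengths of the same parity. For each cell $j$ in rows $2,\dots,R-1$, choose a vertex starting at $j$ and one ending at $j$, early whenever possible. Let $\lambda_j$ be the left coordinate of the former and $\mu_j$ the right coordinate of the latter. Then
$$\lambda_j\le\mu_j<\lambda_{j+1}.$$
Call $j$ *wide* if $\lambda_j<\mu_j$.

Consider one of the rows $2,\dots,R-2$. The interval starting at its first cell has length at least $NW-N$ plus the number of wide cells in the row. So the row has at most $N+K\le2N$ wide cells. Since $W/2>2NR$, there is a $p\le W/2$ such that no cell $(s,p)$ in these rows is wide.

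For blocks in these rows, put $z_s=\lambda_{(s,p)}=\mu_{(s,p)}$ and $y_s=z_{s+1}-z_s\ge w_s$. Each $z_{s+N}-z_s$ is the length of an early interval. All these lengths have the same parity, so $y_{s+N}\equiv y_s\pmod 2$. Let $x_i$ be the common parity of the $y_s$ in column $i$.

Every test $t$ occupies one of the rows $3,\dots,R-3$. If that row begins with block $s$, then
$$NW+\Phi(t,x)\le y_s+\dots+y_{s+N-1}=z_{s+N}-z_s\le NW+K.$$
So $x$ is a cover of size $K$. Taking $k=D+2$, which is polynomially bounded, proves both statements of (C). ∎

## 5. Bull-free chordal graphs: proof of (B)

### 5.1 Structure

A vertex outside a set is *mixed* on it if it has both a neighbour and a non-neighbour there. A *module* is a set with no mixed vertex. A graph on at least four vertices is *prime* if all its modules are trivial.

**Lemma 5.** A prime bull-free chordal graph is a tree or a power of a path.

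*Proof.* If $w\notin N[x]$, then $K=N(w)\cap N(x)$ is a clique by chordality. Moreover:

> (∗) Every edge $uv$ with $u\in K$ and $v\in N(x)\setminus K$ dominates $N(x)$.

Indeed, an undominated vertex $c$ would give a bull with path $w,u,x,c$ and tip $v$.

Suppose $x$ lies in a triangle. A component of $N(x)$ containing an edge is not a module, so some $w\notin N[x]$ is mixed on it. This gives an edge as in (∗). Hence $N(x)$ is connected, and every neighbour of $x$ lies in a triangle. So either the graph is a tree, or every $x$ admits such $w,u,v$.

Assume the latter. We show that there is no induced claw. Otherwise choose a claw centre $x$ with $N[x]$ inclusion-maximal, and take $w,u,v,K$ as above. No $y\ne x$ has $N[x]\subseteq N[y]$, because $y$ would be a claw centre and hence a twin of $x$.

Thus $Q=N(x)\setminus N[u]$ is nonempty. Put $P=N(x)\setminus(K\cup Q)$, which contains $v$. By (∗), $P$ is complete to $Q$, so $P$ is a clique by chordality. A stable triple in $N(x)$ therefore has two vertices in $Q$. Let $A$ be a nontrivial component of the complement of $G[Q]$.

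Some vertex $t$ is mixed on $A$. For any such $t$, there are nonadjacent $a,b\in A$ with $t$ adjacent to $a$ but not to $b$. By (∗), no vertex of $K$ is mixed on $A$. No vertex of $P\cup Q\cup\{x\}$ is either, so $t\notin N[x]$. Then $t$ is adjacent to none of $u,w,v$:

- not to $u$, since $N(t)\cap N(x)$ is a clique;
- not to $w$, since $t,a,x,u,w$ would be an induced 5-cycle;
- not to $v$, since $w,u,v,t$ with tip $x$ would be a bull.

Choose $s\in N[x]\setminus N[v]$. Then $s\in K$. If $s$ were adjacent to $a$, it would also be adjacent to $b$, giving an induced 4-cycle with $v$. So $s$ is not adjacent to $a$, and hence not to $t$. Now $t,a,x,s$ with tip $v$ is a bull, a contradiction.

The graph is therefore claw-free, and so dart-free. By [3, Lemmas 4 and 5], a connected (bull, dart)-free chordal graph without true twins is a tree or a power of a path. ∎

We now apply Gallai's modular decomposition [6]. In a chordal graph without true twins, a module with at least two vertices is not a clique, so its neighbourhood is a clique. Also, a chordal graph with disconnected complement has a universal vertex. Hence every bull-free chordal graph $M\ne K_1$ without true twins is built from smaller such graphs in one of four ways.

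- **Union.** $M$ is disconnected.
- **Cone.** $M$ has a universal vertex $z$, and $M-z$ has none.
- **Tree type.** There is a tree $H$ on at least two vertices, and each $x\in H$ is made complete to its own graph $A_x$. The graph $A_x$ may be empty unless $x$ is a leaf of $H$.
- **Path type.** There are vertices $v_1,\dots,v_t$, with $v_iv_j$ an edge exactly when $0<|i-j|\le p$, where $p\ge2$ and $t\ge2p$. A graph $A$ is complete to the first $p$ of them, and a graph $B$ to the last $p$.

### 5.2 Width and spread

Fix $\pi\in\{0,1\}$. From now on, a *model* is a $D$-model with $D\equiv\pi$, and congruences are modulo 2 unless stated otherwise.

The *width* of a model is its largest gap, or $0$ if no gap is positive. Its *spread from* a node $a$ is $\max_vd(a,v)-\min_vd(a,v)$. Its *spread* is the minimum over $a$. By (1), this minimum is attained at a central node.

Call $(\delta,\sigma)$ *achievable* for $M$ if some model has width at most $\delta$ and spread at most $\sigma$. Let $\delta(M)$ and $\sigma(M)$ be the separate minima. For $j\ge0$, define
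$$f_M(j)=\min\{\max(\delta,\ \sigma+j+1):(\delta,\sigma)\text{ achievable}\}.$$
We compute these functions along the decomposition.

**Lemma 6.**

1. If $(\delta,\sigma)$ is achievable and $\delta\le D\equiv\pi$, then a $D$-model achieves it.
2. If $f_A(j)\le\Lambda\le D\equiv\pi$, then $A$ has a $D$-model and a spine with $j<l_v\le\Lambda$ and $r_v\ge0$ for all $v$.
3. In a model, let $xy$ be an edge with $x$ complete and $y$ anticomplete to $A$. Put $o=-g(x,y)$. Then $f_A(o)\le o+\max_{v\in A}g(v,y)$.
4. Let $T$ be connected with $|T|\ge2$, and let $y$ be the only neighbour in $T$ of a vertex $x\notin T$. In any model, every vertex of $T$ is strictly closer to $y$ than to $x$. Thus $T$ lies beyond the midpoint of the $x$–$y$ path.
5. A model of a connected graph has width at most twice its spread.

*Proof.* (1) We can always increase the threshold by 2. Suppose instead that it is $D'\ge D+2$. Take a central node $a$ attaining the spread. All vertices are within distance $D'-1$ of $a$. Move each vertex not on $a$ one step towards it.

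If one of two vertices lay on the path from $a$ to the other, they are adjacent and their new distance is at most $D'-2$. All other distances drop by 2. This is a $(D'-2)$-model with no larger width or spread. Repeat.

(2) Use part 1. Take a spine consisting of the central node or edge and two new rays, so that the leftmost central node $a$ attains the spread. Then $l_v-d(a,v)$ is constant. By (1) and (3), $\max l_v-\min r_v$ is the diameter minus $D$. Shift the coordinates so that $\max l_v=\Lambda$.

(3) Let $\gamma$ be the maximum. The spread of $A$ from $y$ is at most $\gamma-1$. Its width is at most $\gamma+o$ by the four-point inequality.

(4) The claim holds for the neighbours of $y$ in $T$. So $x$ and $y$ occupy different nodes, and it holds for $y$. If it fails elsewhere, there is an edge $vv'$ in $T-y$ such that it holds for $v'$ and fails for $v$. Measuring through the midpoint gives
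$$d(v,v')+d(x,y)=d(v,y)+d(v',x)>2D,$$
a contradiction.

(5) Suppose the distances from $a$ lie in $[b,b+\sigma]$. The paths from $a$ to two adjacent vertices share length at least $b-D/2$. By connectivity, this holds for any two vertices. So all distances are at most $D+2\sigma$. ∎

### 5.3 Cones and unions

The next two lemmas extend the centre and parity arguments of Le and Rosenke [8].

**Lemma 7.** If $M$ has no universal vertex and $M^+$ is its cone, then $\delta(M^+)=\delta(M)$ and $f_{M^+}(j)=\delta(M)+j+1$.

*Proof.* In a model of $M^+$ with universal vertex $z$, the four-point inequality gives $g(u,v)\le\max_wd(a,w)-d(a,z)$ for every node $a$. So the spread is at least the width, which is at least $\delta(M)$.

Conversely, take a model of $M$ of width $\delta=\delta(M)$ with $D$ large. Let its centre be $c$, and put $R=(D+\delta)/2$. Each vertex has a non-neighbour, so its distance from $c$ lies in $[D+1-R,R]$. Put $z$ on a node at distance $D-R$ from $c$. By (1), it is universal. The spread from the central node farthest from $z$ is $2R-D=\delta$. ∎

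In particular, every graph in the decomposition satisfies
$$\sigma(M)\le\delta(M),\qquad f_M(j)\le\delta(M)+j+1.\tag{7}$$

**Lemma 8.** Let $M$ have components $M_1,M_2,\dots$, ordered so that $\sigma_i=\sigma(M_i)$ is nonincreasing. Then
$$\delta(M)=L:=\max\{f_{M_1}(\sigma_2),\ 2\sigma_3+2-\pi\},$$
omitting the second term if there are only two components. In some optimal model, one node lies on all paths between different components.

*Proof.* In any model, different components span disjoint subtrees. Otherwise the paths of two edges $uu'$ and $vv'$ from different components would meet, allowing $u=u'$ or $v=v'$. This would give $d(u,v)+d(u',v')\le2D$.

So the largest gap between two components is at least one plus the sum of their spreads. The width is therefore at least $f_{M_1}(\sigma_2)\ge\sigma_1+\sigma_2+1$.

Suppose $\pi=0$ and the width is $2\sigma_3+1$. Then $M_1,M_2,M_3$ each have spread $\sigma_3$, and any two of them are joined by a diametral path. The diameter is odd, so these paths cross the central edge. One of the three components thus has diametral endpoints on both sides. This contradicts Lemma 6(5).

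For the construction, take $D$ large and place $M_1$ by Lemma 6(2), with $j=\sigma_2$ and $\Lambda=L$. Choose $L'\in\{L-1,L\}$ with $L'\equiv\pi$. For $i\ge2$, take a model of $M_i$ of spread $\sigma_i$. Its width is at most $2\sigma_i\le L'$.

Join a central node attaining its spread to the spine node $L'/2$, so that its farthest vertex is at distance $(D+L')/2$ from the spine. Its vertices then satisfy $L'-\sigma_i\le l_v\le L'$ and $0\le r_v\le\sigma_i$.

If there is a third component, then $L'>\sigma_2+\sigma_3$. This follows from the first term of $L$ when $\sigma_1>\sigma_3$, and from the second otherwise. By (2), we have a model of width at most $L$. ∎

This also determines $f_M$ for disconnected $M$. Let $Q_0=K_1$, and let $Q_{j+1}$ be the cone of $Q_j\sqcup K_1$. The two lemmas give $\delta(Q_j)=\sigma(Q_j)=j$ and $f_{Q_j}(i)=i+j+1$. Then
$$f_M(j)=\delta(M\sqcup Q_j).\tag{8}$$
For "$\le$", use the separating node of Lemma 8. For "$\ge$", place $M$ by Lemma 6(2) with $\Lambda=f_M(j)$. Place $Q_j$ by the mirror image of that lemma, with $0\le r_v\le j$ and $l_v\le j+1$.

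### 5.4 Tree type

For $xy\in E(H)$, let $T_{xy}$ be the component of $M-x$ containing $y$. It has at least two vertices. Call $(o,S)$, with $0\le o<S$, *attainable for $(x,y)$* if $M[T_{xy}+x]$ has a model with
$$g(x,y)=-o,\qquad g(x,v)\le S-o\quad(v\in T_{xy}).$$
If $o\ge1$, moving $x$ to a new pendant node shows that $(o-1,S)$ is also attainable.

An *arrangement* at $x$ for $J\subseteq N_H(x)$, with parameters $(\lambda,\Lambda,\Gamma)$, chooses for each $y\in J$ an attainable pair $(o_y,S_y)$ and an integer $l_y$ such that
$$l_y+o_y\equiv\pi,\quad\lambda\le l_y\le\Lambda-S_y,\quad S_y-o_y\le\Gamma,\quad f_{A_x}(o_y)\le\Lambda,\tag{9}$$
$$l_y>o_{y'}\ \text{ or }\ l_{y'}>o_y\qquad(y\ne y').\tag{10}$$
Conditions involving an empty $A_x$ are omitted.

**Lemma 9.**

- (a) The pair $(o,S)$ is attainable for $(w,x)$ if and only if $f_{A_x}(o)\le S$ and there is an arrangement at $x$ for $N_H(x)-w$ with parameters $(o+1,S,\infty)$.
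- (b) The pair $(\delta,\sigma)$ is achievable for $M$ if and only if some $x\in H$ has an arrangement for $N_H(x)$ with $\lambda\in\{0,-1\}$, $\Lambda+\Gamma\le\delta$ and $\Lambda-\lambda\le\sigma$.

*Proof. Sufficiency.* Take $D$ large and give $x$ the coordinates $(0,D)$. For each $y\in J$, take a model attaining $(o_y,S_y)$. Identify the start of its $x$–$y$ path with the spine segment from $x$ leftwards to $(l_y+o_y)/2$.

Since $l_y\ge-1$, this segment passes the midpoint by at most half an edge. By Lemma 6(4), all paths from $x$ to $T_{xy}$ contain it. So the vertices of $T_{xy}$ have coordinates $(l_y+e,\,o_y-e)$ with $0\le e\le S_y$.

Place $A_x$ by Lemma 6(2), with $j$ the maximum of the $o_y$ and, in (a), of $o$. By (2) and (10), all adjacencies are correct. For (a), add $w$ with coordinates $(o-D,o)$. For (b), all vertices satisfy $\lambda\le l_v\le\Lambda$ and $r_v\ge-\Gamma$. This bounds the width, and also the spread from a node far to the left.

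*Necessity.* For a node $a$ chosen below, extend the $a$–$x$ path by new rays to a spine with
$$l_v=d(a,v)-d(a,x),\qquad r_v=-g(x,v).$$
Let $\Lambda\ge\max l_v$ and $\Gamma\ge\max(-r_v)$. Put $o_y=r_y$ and $S_y=o_y+\max_{v\in T_{xy}}g(x,v)$.

Suppose $d(a,v)-d(x,v)$ is constant on each $T_{xy}$ with $y\in J$. By Lemma 6(4), this holds whenever $l_y\ge0$. Then $l_y+S_y=\max_{v\in T_{xy}}l_v\le\Lambda$. Inequality (2) gives (10). It also gives $g(v,y)\le\Lambda-o_y$ for $v\in A_x$, so $f_{A_x}(o_y)\le\Lambda$ by Lemma 6(3).

For (a), let $a$ be the node of $w$, and take $\Lambda=S$. Then $l_y\ge o+1$, and Lemma 6(3) gives $f_{A_x}(o)\le S$.

For (b), let the model have centre $c$ and diameter $\Delta$. Choose $x\in H$ nearest to $c$, and let $a$ be the central node farthest from $x$. By (1), we may take
$$\Lambda=\Delta/2-d(c,x),\qquad\Gamma=\Delta/2+d(c,x)-D.$$
Their sum is the width. By (1) again, the spread is at least $\Lambda$. If all $l_y\ge0$, take $\lambda=0$.

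By the choice of $x$, a negative $l_y$ must equal $-1$. In that case $c$ is the midpoint of the $x$–$y$ path, half an edge before $a$. Then $a$ lies on all paths from $x$ to $T_{xy}$, so constancy still holds. From any node, whichever of $x,y$ lies on that node's side of $c$ witnesses spread at least $\Lambda+1$. So we may take $\lambda=-1$. ∎

**Finding an arrangement.** For each $y$, call a triple $(l,o,S)$ an *option* if $(o,S)$ is attainable and (9) holds. Condition (10) prefers large $l$ and small $o$. Let $(l_0,o_0,S_0)$ be an option with $o_0$ least.

Given any option $(l,o,S)$, choose $o'\in\{o_0,o_0+1\}$ with $o'\equiv o$. If $S-o'\le\Gamma$, then $(l,o',S)$ is an option. Otherwise $S>S_0$, so $(l,o_0,S_0)$ or $(l+1,o_0,S_0)$ is an option.

It therefore suffices to keep two options for each $y$: one with largest $l$ for $o_0$, and one for $o_0+1$. Condition (10) becomes an instance of 2-SAT. Thus Lemma 9(a) computes the attainable pairs in order of $|T_{xy}|$, and Lemma 9(b) computes $f_M$.

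### 5.5 Path type

A *layout* consists of an integer $L$ and integers
$$l_{p+1}\le r_1<l_{p+2}\le r_2<\dots<l_t\le r_{t-p}$$
such that $l_i+r_i\equiv\pi$ for $p<i\le t-p$, and
$$f_A(r_1-l_{p+1})\le r_1,\qquad f_B(r_{t-p}-l_t)\le L-l_t.\tag{11}$$
Its *spread* is the minimum, over $p\le i\le t-p$ and $q\in\pi/2+\mathbb Z$, of
$$\max(q,L-q)+\max(r_i-q,\ q-l_{i+1}).\tag{12}$$
It is *$D$-bounded* if $r_p$, $L-l_{t-p+1}$ and all $r_i-l_i$ with $p<i\le t-p$ are at most $D$.

**Lemma 10.** The pair $(\delta,\sigma)$ is achievable if and only if some layout has $L\le\delta$ and spread at most $\sigma$. For $D\equiv\pi$, a $D$-model exists if and only if a $D$-bounded layout exists.

*Proof.* Given a $D$-bounded layout, choose $l_i\in\{-1,0\}$ for $i\le p$ and $r_i\in\{L,L+1\}$ for $i>t-p$, with the correct parity. Using (11) and Lemma 6(2), mirrored or shifted, place

- $A$ with $0\le r_v<l_{p+1}$ and $l_v\le r_1$;
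- $B$ with $r_{t-p}<l_v\le L$ and $r_v\ge l_t$.

By (2), this is a $D$-model of width at most $L$. For each $i$ in (12), every vertex has $r_v\le r_i$ or $l_v\ge l_{i+1}$. By (3), the spread from $q$ is at most (12). Every layout is $D$-bounded for large $D$.

Conversely, take a $D$-model. Choose $v_0\in A$ and $v_{t+1}\in B$ with largest gap $L$. Apply Lemma 2 to $v_0,\dots,v_{t+1}$, normalized so that $r_0=0$ and $l_{t+1}=L$. This gives the chain of inequalities, the parities and $D$-boundedness.

Apply Lemma 6(4) with $x=v_1$, $y=v_{p+1}$ and $T=\{v_{p+1},\dots,v_{t+1}\}$. All of $A$ is closer to $x$ than to $y$, so $d(v,v_{t+1})-d(v,y)$ is constant on $A$. Thus $\max_{v\in A}g(v,y)=g(v_0,y)=l_{p+1}$. The leg of $x$ is strictly left of that of $y$, so $-g(x,y)=r_1-l_{p+1}$. Lemma 6(3) and symmetry give (11).

Finally, the spread from any node with projection $q$ on the spine is at least
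$$\max(q,L-q)+\max_j\min(q-l_j,\ r_j-q).$$
This does not increase as $q$ moves towards $L/2$, so assume $|2q-L|\le1$. Then $l_p+r_p\le2q\le l_{t-p+1}+r_{t-p+1}$. Hence some $i\in[p,t-p]$ has $l_i+r_i\le2q\le l_{i+1}+r_{i+1}$. The terms $j=i,i+1$ give (12). ∎

**Layouts as walks.** Put $N=t-2p$, and define the nonnegative excesses
$$\alpha_j=r_j-l_{j+p}\quad(1\le j\le N+p),\qquad\beta_j=l_{j+p+1}-r_j-1\quad(1\le j<N+p).$$
On the integers, draw $\alpha_j$ copies of the chord $\{j-p-1,j\}$ and $\beta_j$ copies of $\{j-p,j\}$. For $1\le i\le N$, the length $r_{p+i}-l_{p+i}$ is $p$ plus the number of chords covering $[i-1,i]$. Call the chords of $\alpha_1$ and $\alpha_{N+p}$ the *end chords*.

Deleting chords never worsens $L$, the spread or the bounds. To see this for the spread, put $u=l_{i+1}$, $v=r_i-l_{i+1}$, $w=L-r_i$ and $q'=q-u$. Then (12) equals
$$\max(u+v,\ v+w,\ u+2q',\ 2v+w-2q'),$$
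which is monotone in $u,v,w$. Deleting an ordinary chord closes up one unit of the chain. Deleting an end chord just raises $l_{p+1}$ or lowers $r_{t-p}$. The same monotonicity lets us take equality in (11).

If $p\equiv\pi$ or $N=0$, we therefore use no chords. Otherwise each unit segment of $[0,N]$ must be covered an odd number of times. Merge all points $\le0$, and merge all points $\ge N$. The merged points are then the only points of odd degree, so the chords contain a path between them, and we delete the rest.

Conversely, any walk from a point $\le0$ to a point $\ge N$, with steps $\pm p,\pm(p+1)$ and inner points in $[1,N-1]$, gives a layout. Walks of at most $N$ steps suffice.

For fixed $i$, both $L$ and (12) are determined by $q$ and five counts. These are the multiplicities of the two end chords and the numbers of other chords contributing to $u$, $v$ and $w$. Dynamic programming over the current point and these counts computes $f_M$ in polynomial time.

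Deciding $D$-boundedness needs one more fact.

**Lemma 11.** Let $N'=bp+e$ with $b\ge0$ and $0\le e<p$, and let $\mu\ge1$. There is a walk from $0$ to $N'$ inside $[0,N']$, with steps $\pm p,\pm(p+1)$, covering each unit segment at most $2\mu-1$ times, if and only if
$$e\le\mu b\qquad\text{or}\qquad p-e\le(\mu-1)(b-1).$$

*Proof.* Such a walk crosses each segment at most $\mu$ times forwards and $\mu-1$ times backwards. Call steps of length $p+1$ *long*. The net number of long steps so far is congruent to the current position modulo $p$. Its final value is thus at least $e$ or at most $e-p$.

In the first case, there is a forward long step with left end of each residue $0,\dots,e-1$. Each covers a segment $[ip-1,ip]$ with $1\le i\le b$, so $e\le\mu b$. In the second case, there is a backward long step with left end of each residue $e,\dots,p-1$. Each covers such a segment with $i\le b-1$, so $p-e\le(\mu-1)(b-1)$.

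If $e\le\mu b$, split $[0,N']$ into $b$ stretches of lengths in $[p,p+\mu]$. Cross a stretch of length $p$ in one step. Cross one of length $p+i$ by $2i-1$ steps alternating between $+(p+1)$ and $-p$.

If only the second inequality holds, first go to $bp$ by steps $+p$. Perform at most $\mu-1$ rounds, each consisting of some number $i\le b-1$ of steps $-(p+1)$ followed by $i$ steps $+p$. Choose these numbers to sum to $p-e$. Finish with one step $+p$. This walk stays in $[0,N']$ and has at most $2\mu-1$ monotone runs. ∎

Now $r_p$ equals $f_A(\alpha_1)+p-1$ plus the number of chords with a negative end, other than those of $\alpha_1$. The symmetric statement holds for $B$. So a $D$-bounded layout requires
$$D\ge f_A(0)+p-1,\qquad D\ge f_B(0)+p-1.\tag{13}$$
If $p\equiv D$ or $N=0$, this is sufficient. Otherwise write $D-p=2\mu-1$. If the inequality for $B$ is strict, the walk $0,p,2p,\dots$ works, and symmetrically for $A$.

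If both inequalities are tight, only end chords may leave $[0,N]$. The chord $\{-p,1\}$ is allowed exactly when $f_A(1)=f_A(0)$, and it moves the start of the remaining path from $0$ to $1$. Symmetrically, the finish may move from $N$ to $N-1$. Lemma 11 decides each of these at most four cases.

### 5.6 Completing the proof

**Bounding the values.** We show by induction that models exist and that $\delta(M)\le2|M|-2$. For cones and unions, this follows from Lemmas 7 and 8 and (7).

For path type, use no chords or the walk $0,p,2p,\dots$, as parity requires. Then
$$L\le f_A(0)+f_B(0)+2(t-p-1)\le2|M|-2.$$

For tree type, take all $o_y=0$ and $l_y=2-\pi$. By Lemma 9(a) and induction on $|T_{xy}|$, the pair $(0,2|T_{xy}|-2)$ is attainable. Choose a centroid $x\in H$, so that $s=\max_y|T_{xy}|\le|M|/2$. Lemma 9(b) applies with $\Lambda=2\max(|A_x|,s)$ and $\Gamma=2s-2$, whose sum is at most $2|M|-2$.

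With $\pi=0$, Lemma 6(1) now gives a $(2n-2)$-model. Hence $\kappa\le2n$.

**Computing the tables.** For both parities and each graph in the decomposition, record the values of $f_M$ that are at most $4n$. The recurrences express these using only values at most $4n$. They also give $\sigma(M)$ for connected $M$, since Lemma 6(5) and (7) imply
$$f_M(2n)=\sigma(M)+2n+1\le4n.$$
All tables are therefore computable in polynomial time.

**Deciding a given $D$.** Remove true twins and treat each nontrivial component $M$ separately.

- A cone has a $D$-model exactly when $\delta(M)\le D$. Necessity is the triangle inequality through the universal vertex, and sufficiency is Lemma 6(1).
- Path type was decided in Section 5.5.
- Tree type has a $D$-model exactly when $f_{A_x}(0)\le D$ for every nonempty $A_x$.

In the last case, necessity follows from Lemma 6(3), since $o+g(v,y)\le d(v,x)\le D$. For sufficiency, we glue as in [3]. Place each $A_x$ on its own spine by Lemma 6(2), with $j=0$ and $\Lambda=D$, and give $x$ the coordinates $(0,D)$. No vertex of $A_x$ shares the node of $x$. Join the nodes of adjacent vertices of $H$ by paths of length $D$.

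All the constructions are explicit. Trying $D=0,\dots,2n-2$ therefore yields an optimal leaf root in polynomial time. This proves (B) and completes the proof of Theorem 1. ∎
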